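\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\HOD}{HOD}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trcl}{trcl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\title{A direct approach to symmetric extensions of HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
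Karagila and Schilhan proved in $\ZF$ that $\HOD(x)$ is a symmetric extension of $\HOD$ for every set $x$. Their argument goes through symmetrically generic filters, quotients of symmetric systems, and Grigorieff's characterization of symmetric extensions. In this note we give a short proof which needs none of these. We force with the satisfiable infinitary formulas that belong to $\HOD$, and verify directly that the symmetric extension obtained is exactly $\HOD(x)$. The same proof yields Grigorieff's theorem that $W(x)$ is a symmetric extension of $W$ whenever $x$ lies in a generic extension of $W$.
\end{abstract}

\maketitle

\section{Introduction}

Forcing gives a way to measure how far the universe is from one of its inner models. In the case of $\HOD$, Vop\v{e}nka showed that no single set of ordinals is very far: each one lies in a generic extension of $\HOD$ (see \cite{VopenkaHajek} or \cite[Theorem~15.46]{Jech2003}). Without the Axiom of Choice a set need not be coded by a set of ordinals, and the model $\HOD(x)$ it generates need not satisfy Choice. The natural replacement for generic extensions is then \emph{symmetric extensions}. Grigorieff \cite[\S9.3]{Grigorieff} showed that $\HOD(x)$ is a symmetric extension of $\HOD$ provided that the universe has the form $\HOD(a)$, and Karagila and Schilhan \cite[Theorem~12.2]{KS} recently removed this assumption.

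The proof in \cite{KS} has three stages. First, a variant of Vop\v{e}nka's forcing puts a rank initial segment of $V$ into a symmetric extension of $\HOD$, by way of a filter which is only known to meet the \emph{symmetric} dense sets. Next, the theory of quotients replaces this filter by a fully generic one \cite[Theorem~7.21]{KS}. Finally, the characterization of symmetric extensions \cite[Theorem~10.5]{KS} supplies another symmetric system, which produces $\HOD(x)$ itself. The last two stages rest on the general theory developed in Sections 7--10 of that paper.

In this note we prove the theorem in one stage, using only the textbook facts recalled in Section~\ref{sec:prelim}. We write down a symmetric system and a fully generic filter for it, and check that the extension is $\HOD(x)$ (see Theorem~\ref{thm:main}). The part of the characterization needed in \cite{KS} then becomes a corollary of the proof (see Corollary~\ref{cor:grigorieff}).

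Each ingredient has a history. The density argument is Vop\v{e}nka's. Forcing with finite tuples whose coordinates are permuted, and the names we use for the coordinates, follow \cite[\S12]{KS}. Woodin used direct limits of Vop\v{e}nka algebras to place models of determinacy inside generic extensions of $\HOD$ (see \cite[\S2]{IT}), and reading the generic filter off a generic enumeration is his method. Infinitary propositional formulas from an inner model serve as conditions in the proof of Bukovsk\'y's theorem in \cite[\S2]{FFS}. Under the name of $\infty$-Borel codes they are also a familiar companion to Vop\v{e}nka's forcing in the study of determinacy (see \cite{Chan}). Our contribution is the observation that with infinitary \emph{first-order} formulas as conditions, the symmetric extension can be computed outright.

\section{Symmetric systems with finite supports}\label{sec:prelim}

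We work in $\ZF$. A forcing notion is a preorder with a maximum, and generic objects are taken from a forcing extension of the universe, as usual. An automorphism $\pi$ of a forcing notion acts on names by $\pi\tau=\{(\pi p,\pi\sigma):(p,\sigma)\in\tau\}$. We use the forcing theorem and the symmetry lemma, the latter in the form that $p\Vdash\check y\in\tau$ implies $\pi p\Vdash\check y\in\pi\tau$.

Only one kind of symmetric system is needed. Let $\sG$ be the group of permutations of $\omega$ which move finitely many points. For finite $e\subseteq\omega$, let $\fix(e)$ be the pointwise stabilizer of $e$, and let $\sF$ be the normal filter generated by these subgroups. If $M\models\ZF$ is transitive and, in $M$, $\sG$ acts on $\PP$ by automorphisms, then $\sS=(\PP,\sG,\sF)$ is a symmetric system in $M$. A finite set $e$ is a \emph{support} of a name $\tau$ if $\pi\tau=\tau$ for all $\pi\in\fix(e)$. The class $\HS$ consists of the $\PP$-names in $M$ which hereditarily have supports. If $G$ is $\PP$-generic over $M$, then the \emph{symmetric extension}
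\[M[G]_\sS=\{\tau^G:\tau\in\HS\}\]
is a transitive model of $\ZF$ with $M\subseteq M[G]_\sS\subseteq M[G]$ (see \cite[Chapter~15]{Jech2003} and \cite{Grigorieff}).\footnote{The definition in \cite{KS} allows more filters than the $\PP$-generic ones, so our symmetric extensions are also symmetric extensions in that sense.}

We write $M(x)$ for the least transitive model of $\ZF$ which includes the inner model $M$ and has $x$ as an element. About $\HOD$ we need only that it is a definable inner model which contains each of its ordinal definable subsets.

For a non-empty set $A$, let $\Coll(\omega,A)$ consist of the finite partial functions from $\omega$ to $A$, ordered by reverse inclusion. We identify a generic filter with its union, a surjection $g\colon\omega\to A$. The group $\sG$ acts on $\Coll(\omega,A)$ by $\pi s=s\circ\pi^{-1}$. The following homogeneity argument is folklore.

\begin{lemma}\label{lem:hom}
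Let $g$ be $\Coll(\omega,A)$-generic over a transitive model $N\models\ZF$ with $A\in N$. If a name $\dot z\in N$ has a support and $\dot z^g\subseteq N$, then $\dot z^g\in N$.
\end{lemma}

\begin{proof}
Let $e$ be a support of $\dot z$ and let $y\in\dot z^g$. Some finite $s\subseteq g$ with $e\subseteq\dom s$ forces $\check y\in\dot z$. Given a condition $t\supseteq g\restriction e$, choose $\pi\in\fix(e)$ which moves $\dom s\setminus e$ off $\dom t$. Then $\pi s$ is compatible with $t$, and it also forces $\check y\in\dot z$. As $t$ was arbitrary, $g\restriction e\Vdash\check y\in\dot z$. So, for a large enough ordinal $\rho$,
\[\dot z^g=\{y\in V_\rho^N: g\restriction e\Vdash\check y\in\dot z\}\in N.\qedhere\]
\end{proof}

\section{Infinitary formulas over \texorpdfstring{$\HOD$}{HOD}}

We can now prove the theorem of Karagila and Schilhan, in an explicit form.

\begin{thm}\label{thm:main}
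Let $M=\HOD$, let $x$ be any set, and let $A=\trcl(\{x\})$. There is a symmetric system $\sS=(\PP,\sG,\sF)\in M$ such that every $\Coll(\omega,A)$-generic $g$ over $M(x)$ induces a $\PP$-generic filter $G$ over $M$ with
\[M[G]_\sS=M(x).\]
In particular, $M(x)$ is a symmetric extension of $M$, and $x$ lies in a generic extension of $M$.
\end{thm}

The conditions in Vop\v{e}nka's forcing describe arbitrary ordinal definable sets. Deciding whether a tuple meets such a condition may require all of $V$, so there is no reason for the extension to stay inside $M(x)$. But his density argument needs only that the conditions are closed under complements, projections, and unions indexed in $M$. The infinitary formulas of $M$ have this closure, and their truth in $A$ can be computed in $M(x)$.

\begin{proof}
Fix $\alpha$ with $A\in V_\alpha$. We view every set as a structure with binary relations $\in_\gamma$ for $\gamma<\alpha$, where $y\in_\gamma z$ means that $y\in z$ and $\rk(y)=\gamma$. By a \emph{formula} we mean an $\mathcal{L}_{\infty\omega}$-formula of this language \emph{which belongs to $M$}. That is, formulas are built in $M$ from the atomic formulas $v_i\in_\gamma v_j$, for $i,j<\omega$, using $\neg$, $\exists v_i$, and disjunctions of sets of formulas, subject to each formula having finitely many free variables. Satisfaction is defined by recursion, and is absolute between transitive models of $\ZF$. In $V$, let
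\[\val{\varphi}=\{(a,s): a\in V_\alpha,\ s\in a^\omega,\ a\models\varphi[s]\}.\]
There are only set many possible values, so by Replacement there is a limit ordinal $\theta$ such that each value is attained by a formula of nesting depth less than $\theta$. The formulas of depth less than $\theta$ form a set in $M$. Let $\PP$ consist of those among them with $\val{\varphi}\neq\emptyset$, and let
\[\varphi\leq\psi\iff\val{\varphi}\subseteq\val{\psi}.\]
The formula $\neg\bigvee\emptyset$ is a maximum. Both $\PP$ and $\leq$ are subsets of $M$ definable from $\alpha$ and $\theta$, so they belong to $M$.

For $\pi\in\sG$, let $\pi\varphi$ be the result of replacing each $v_i$ by $v_{\pi(i)}$ throughout $\varphi$. This preserves depth, and
\begin{equation}\label{eq:perm}
a\models\varphi[s]\iff a\models(\pi\varphi)[s\circ\pi^{-1}].
\end{equation}
So $\sG$ acts on $\PP$ by automorphisms, and $\sS=(\PP,\sG,\sF)$ is a symmetric system in $M$.

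Let $N=M(x)$ and let $g$ be $\Coll(\omega,A)$-generic over $N$. For a partial function $s$ from $\omega$ to $A$, we write $s\models\varphi$ if $\dom s$ covers the free variables of $\varphi$ and $A\models\varphi[s]$. Define
\[G=\{\varphi\in\PP: g\models\varphi\}.\]

\begin{claim}
$G$ is a $\PP$-generic filter over $M$.
\end{claim}

\begin{proof}
Every finite part of $g$ extends to an element of $A^\omega$ in $V$, and $A\in V_\alpha$. Hence if $g\models\varphi$, then $\val{\varphi}\neq\emptyset$, and $g\models\psi$ whenever $\val{\varphi}\subseteq\val{\psi}$. As $\theta$ is a limit, it follows that $G$ is closed upwards and under finite conjunctions. So $G$ is a filter.

Let $D\in M$ be dense in $\PP$, and let $s\in\Coll(\omega,A)$. For $\varphi\in D$, obtain $\varphi'$ from $\varphi$ by existentially quantifying, in increasing order, the free variables whose indices are not in $\dom s$. Then
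\[\delta=\bigvee\{\varphi':\varphi\in D\}\]
is a formula, and $\val{\varphi}\subseteq\val{\delta}$ for all $\varphi\in D$. If $\val{\neg\delta}$ were non-empty, it would be the value of a condition, and that condition would have no extension in $D$. So $\val{\neg\delta}=\emptyset$, and therefore $s\models\delta$. Adding witnesses to $s$, we find a finite $t\supseteq s$ which satisfies a member of $D$. Thus the set
\[\{t\in\Coll(\omega,A):\exists\varphi\in D\ (t\models\varphi)\}\in N\]
is dense. Since $g$ extends one of its elements, $G$ meets $D$.
\end{proof}

\begin{claim}
$N\subseteq M[G]_\sS$.
\end{claim}

\begin{proof}
In $M$, define names $\dot x_{j,\beta}$ for all $j<\omega$ by recursion on $\beta\leq\alpha$:
\[\dot x_{j,\beta}=\{(v_i\in_\gamma v_j,\ \dot x_{i,\gamma}): i<\omega,\ \gamma<\beta,\ (v_i\in_\gamma v_j)\in\PP\}.\]
By induction, $\pi\dot x_{j,\beta}=\dot x_{\pi(j),\beta}$. So $\{j\}$ is a support of $\dot x_{j,\beta}$, and all these names are in $\HS$. Also by induction, $\dot x_{j,\beta}^G=g(j)\cap V_\beta$. Indeed, if $g(i)$ has rank $\gamma<\beta$, then $\dot x_{i,\gamma}^G=g(i)\cap V_\gamma=g(i)$, and so
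\[\dot x_{j,\beta}^G=\{g(i): g(i)\in g(j),\ \rk(g(i))<\beta\}=g(j)\cap V_\beta,\]
because $g$ is onto the transitive set $A$. Taking $j$ with $g(j)=x$, we get $x=\dot x_{j,\alpha}^G\in M[G]_\sS$. The claim follows from the minimality of $M(x)$.
\end{proof}

\begin{claim}
$M[G]_\sS\subseteq N$.
\end{claim}

\begin{proof}
In $N$, recursively translate each $\PP$-name $\tau$ into the $\Coll(\omega,A)$-name
\[\tau^*=\{(s,\sigma^*): s\in\Coll(\omega,A),\ \exists\varphi\,((\varphi,\sigma)\in\tau\wedge s\models\varphi)\}.\]
A condition $\varphi$ is in $G$ exactly when $s\models\varphi$ for some finite $s\subseteq g$, so by induction $(\tau^*)^g=\tau^G$. By \eqref{eq:perm}, $s\models\varphi$ if and only if $\pi s\models\pi\varphi$, so by induction $\pi(\tau^*)=(\pi\tau)^*$. Hence a support of $\tau$ is also a support of $\tau^*$.

Now let $\tau\in\HS$, and assume inductively that $\sigma^G\in N$ for every $\sigma$ appearing in $\tau$. Then $\tau^G\subseteq N$, and Lemma~\ref{lem:hom} applied to $\tau^*$ gives $\tau^G\in N$.
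\end{proof}

The three claims prove the theorem.
\end{proof}

The proof identifies the full generic extension too. We have $g(j)=\dot x_{j,\alpha}^G$ for all $j$, and $G$ is computed from $g$ over $M(x)$, so $M[G]=M(x)[g]$. Note also that $\sS$ depends only on $\alpha$ and $\theta$, so one system serves every $x$ with $\trcl(\{x\})\in V_\alpha$.

\section{Intermediate models}

We used the assumption $M=\HOD$ only to see that $\PP$ and its order belong to $M$. In particular, we did not use that $M$ satisfies Choice. This gives a new route to the following theorem of Grigorieff, which is the implication from (2) to (1) in \cite[Theorem~10.5]{KS}. The finite support power below is borrowed from the proof given there.

\begin{cor}[Grigorieff \cite{Grigorieff}]\label{cor:grigorieff}
Let $W\models\ZF$, let $H$ be $\QQ$-generic over $W$ for some $\QQ\in W$, and let $x\in W[H]$. Then $W(x)$ is a symmetric extension of $W$.
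\end{cor}

\begin{proof}
By forcing over $W[H]$, extend $H$ to a $W$-generic filter $K$ for the finite support product of $\omega$ copies of $\QQ$. Run the proof of Theorem~\ref{thm:main} with $V=W[K]$ and $M=W$. The ordinal $\theta$ exists because a generic extension satisfies Replacement with a predicate for the ground model. Permuting coordinates shows that the product is weakly homogeneous. So every subset of an element of $W$ which is definable in $W[K]$ from parameters in $W$ belongs to $W$. This applies to $\PP$ and its order, which are defined from $\alpha$ and the set of $W$'s formulas of depth less than $\theta$. The rest of the proof is unchanged.
\end{proof}

\end{document}
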